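\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\def\co{\colon\thinspace}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\D{\mathfrak D}
\def\Ric{\mathrm{Ric}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Nonnegatively curved bundles up to finite covers]
{Nonnegatively curved vector bundles\\ up to finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $C$ be a closed simply-connected manifold and $T$ a torus. We determine
which vector bundles of rank at least three over $C\times T$ have a total space
that splits off $T$ in a finite cover. In these ranks, and up to finite covers,
this reduces the converse to the soul theorem to the simply-connected case and
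solves its Ricci version. We also find a new obstruction in odd rank, and show
that the known rigidity theorems in small rank are sharp.
\end{abstract}
\maketitle

\section{Introduction}

The soul theorem of Cheeger and Gromoll~\cite{CG} presents each complete open
manifold with $\sec\ge0$ as the total space of a vector bundle over a closed
manifold with $\sec\ge 0$. Its converse asks which bundles over such bases have
nonnegatively curved total spaces. (All metrics in this paper are complete.)
The base is finitely covered by a product $C\times T$ of a simply-connected
manifold and a torus, and every known obstruction comes from $T$. The first
ones were found by \"Ozaydin and Walschap~\cite{OW} when $C$ is a point, and by
Belegradek and Kapovitch~\cite{BK1,BK2} in general. They are necessary
conditions. Here we give a condition which is also sufficient, once finite
covers are allowed and the answer over $C$ is taken as given.

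Throughout, $C$ is a closed simply-connected smooth manifold, $T$ is a torus of
positive dimension, and $\xi$ is an oriented vector bundle of rank $k\ge3$ over
$C\times T$. (Orientability always holds in a finite cover.) We write $E(\xi)$,
$D(\xi)$, $S(\xi)$ for the total space, the disk bundle and the sphere bundle,
and $\xi_0$ for the restriction of $\xi$ to $C=C\times1$. Cohomology is rational
unless we say otherwise. Put
\[
s(\xi)=\begin{cases} e(\xi)& k \text{ even},\\ p_{(k-1)/2}(\xi)& k\text{ odd},
\end{cases}\qquad P(\xi)=p(TC)\,p(\xi),\qquad \kappa(\xi)=(s(\xi),P(\xi)).
\]
Let $\D_j$ be the space of derivations of $H^*(C)$ of degree $-j$ that are
induced by derivations of the minimal model of $C$ commuting, in the graded
sense, with the differential. The nilpotent Lie algebra
$\bigoplus_{j>0}H^j(T)\otimes\D_j$ acts on $H^*(C\times T)$ by $H^*(T)$-linear
derivations of degree zero, and it exponentiates to a group $\G$ of algebra
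automorphisms. We call $\xi$ {\it unobstructed} if
\[
\kappa(\xi)=g\,\kappa(\xi_0)\quad\text{for some } g\in\G .
\]

\begin{thm}\label{main}
Some finite cover of $E(\xi)$ admits a metric with $\sec\ge0$ if and only if
$E(\xi_0)$ admits such a metric and $\xi$ is unobstructed.
\end{thm}

For instance, if $\sec(C)\ge0$ and $\xi_0$ is trivial, or if $\xi_0$ is a
homogeneous bundle, the problem becomes purely algebraic. The topological
result behind~\ref{main} is the following.

\begin{thm}\label{split}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item A finite cover of $E(\xi)$ is diffeomorphic to the product of a
simply-connected manifold and a torus.
\item The bundle $\xi$ is unobstructed.
\item A finite cover of $D(\xi)$ is diffeomorphic to $D(\xi_0)\times T$.
\end{enumerate}
\end{thm}

The obstructions of~\cite{BK1} also apply to metrics with $\Ric\ge0$ that have
what we shall call a {\it weak soul}: a closed submanifold whose inclusion is a
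homotopy equivalence and onto which there is a distance nonincreasing
retraction. In this setting no condition on $\xi_0$ remains.

\begin{thm}\label{ricci}
Suppose that $C$ admits a metric with $\Ric>0$. Then some finite cover of
$E(\xi)$ admits a metric with $\Ric\ge 0$ and a weak soul if and only if $\xi$ is
unobstructed.
\end{thm}

By~\cite{BW} the hypothesis holds whenever $\sec(C)\ge0$.

The invariants used in~\cite{BK1,BK2} are $e(\xi)$ and $P(\xi)$. For odd $k$ they
do not suffice, and the condition on $s(\xi)$ is a new obstruction
(see~\ref{new}). It yields the next statement. Its predecessors
in~\cite[1.6 and Section 5]{BK1} require either a rank that is large in terms of
$\dim(C)$, or assumptions on $p(TC)$.

\begin{cor}\label{odd}
If $H^{4i}(C\times T,C)\neq0$, then there are infinitely many bundles of rank
$2i+1$ over $C\times T$ such that no finite cover of the total space admits a
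metric with $\sec\ge0$.
\end{cor}

As in~\cite{BK2}, a bundle {\it virtually comes from} $C$ if in some finite cover
of $C\times T$ it is pulled back from $C$. The introduction of~\cite{BK1} sets the
goal of finding a rank $k$ bundle without nonnegative curvature whenever some
rank $k$ bundle does not virtually come from $C$. We determine the values of $k$
and $\dim(T)$ for which obstructions to splitting always achieve this. Call
$(C,T,k)$ {\it exceptional} if some rank $k$ bundle over $C\times T$ does not
virtually come from $C$, and yet all rank $k$ bundles are unobstructed.

\begin{thm}\label{goal}
\begin{enumerate}[\rm(a)]
\item If $k\le4$ or $\dim(T)\ge4$, then no triple $(C,T,k)$ is exceptional.
\item If $k\ge5$ and $\dim(T)\le3$, then $(C,T,k)$ is exceptional for some $C$
with $\Ric>0$.
\item In {\rm(b)} one can take $\sec(C)\ge0$ if $k\ge8$, or if $k\ge6$ and
$\dim(T)\ge2$.
\end{enumerate}
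\end{thm}

In (a) the new case is $k=3$; the others are in~\cite{BK1}. By (b)
and~\ref{ricci}, the Ricci version of the goal, read up to finite covers, fails
for all remaining $k$ and $T$. For the manifolds in (c), either every rank $k$
bundle over $C\times T$ is nonnegatively curved in a finite cover, or the
converse to the soul theorem fails over the simply-connected base $C$.

The strongest earlier results are those of~\cite{BK2}. It is proved there that a
bundle with nonnegatively curved total space virtually comes from $C$ if its
rank is two, if $H^*(C)$ has no derivations of negative degree (see
also~\cite{Pan}), or if its rank is at most four and $C=G/\!/H$ is a biquotient
with $H$ semisimple. The same paper gives a counterexample of rank six with
$\dim(T)\ge2$. We find the exact ranks at which counterexamples start.

\begin{thm}\label{small}
In each of the following cases there is a rank $k$ bundle $\xi$ over $C\times T$
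that does not virtually come from $C$, although $E(\xi)$ has a metric with
$\sec\ge0$ for which the zero section is a soul:
\begin{enumerate}[\rm(a)]
\item $k\ge3$, $\dim(T)\ge2$, and $C$ is a homogeneous space
$(S^3\times SO(6))/(S^1\times SO(4))$;
\item $k\ge5$, $\dim(T)\ge1$, and $C$ is a certain biquotient $G/\!/H$ with $H$
semisimple.
\end{enumerate}
There is no such bundle if $k\le4$, $T=S^1$, and $C$ is any biquotient.
\end{thm}

The manifold in (a) shows how the criterion works. For it $p(TC)=1$,
$H^2(C)=\Q u$, $H^3(C)=0$, $H^4(C)=\Q y$, and an element of $\D_2$ takes $y$ to
$u$. A rank three bundle over $C\times T^2$ has $p_1=by+tu$ with $b\in\Q$ and
$t\in H^2(T^2)$. It is obstructed exactly when $b=0$ and $t\ne0$.

Two limitations should be stressed. We do not decide which bundles over $C$
itself are nonnegatively curved. No obstruction is known when $\sec(C)\ge 0$; for
constructions see e.g.~\cite{GZ,Shen}. Also, finite covers cannot be removed
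from~\ref{main} (see~\ref{covers}), and we do not classify nonnegatively curved
bundles without them.

The paper is organized as follows. Section~\ref{sec:maps} collects what we need
about maps defined on $C\times T$. In section~\ref{sec:obstr} we show that the
criterion is necessary, and in section~\ref{sec:split} that it is sufficient.
Section~\ref{sec:bundles} contains the proofs of~\ref{odd} and~\ref{goal}(a), and
extends to all ranks $k\ge3$ the description of splitting rigid triples
given in~\cite{BK2} for large $k$. The rest of~\ref{goal} is proved in
section~\ref{sec:exc}, and~\ref{small} in section~\ref{sec:small}.

\section{Maps in a finite cover}\label{sec:maps}

Let $\mu_n$ be the self-covering $(c,z)\mapsto(c,z^n)$ of $C\times T$, and let
$\xi^{(n)}$ be the pullback of $\xi$ by $\mu_n$. Each connected finite cover of
$C\times T$ is covered by some $\mu_n$. We write $t_I$ for the standard monomial
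basis of $H^*(T)$. For any abelian group $A$,
\[
H^r(C\times T,C;A)=\bigoplus_{I\ne\emptyset}t_I\,H^{r-|I|}(C;A),
\]
and $\mu_n^*$ multiplies the $I$th summand by $n^{|I|}$. The first lemma is a
variant of~\cite[4.4]{BK1}.

\begin{lem}\label{torsion}
Let $Y$ be a simply-connected space with finitely generated homotopy groups and
injective rational Hurewicz homomorphism. Suppose that
$\alpha,\beta\co C\times T\to Y$ agree on $C$ and induce the same map on rational
cohomology. Then $\alpha\mu_n$ and $\beta\mu_n$ are homotopic rel $C$ for some
$n$.
\end{lem}
\begin{proof}
Give $C\times T$ a product cell structure in which every $\mu_n$ is cellular.
Assume inductively that the maps agree on $C$ and on the $(r-1)$-skeleton, and
let $\delta\in H^r(C\times T,C;\pi_r(Y))$ be their difference class. For
$y\in H^r(Y)$, the image of $\langle y,\delta\rangle$ under the injection
$H^r(C\times T,C)\to H^r(C\times T)$ is $\pm(\alpha^*y-\beta^*y)=0$. Since the
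classes $y$ detect $\pi_r(Y)\otimes\Q$, the class $\delta$ has finite order, say
$n$. Then $\mu_n^*\delta=0$, so $\beta\mu_n$ can be deformed rel $C$ to agree with
$\alpha\mu_n$ on the $r$-skeleton.
\end{proof}

For $Y=BSO(k)$ this says that $\xi$ virtually comes from $C$ if and only if
$e(\xi)$ and $p(\xi)$ lie in $H^*(C)$.

Next we relate $\G$ to maps $C\times T\to C$. The idea of expanding such a map in
the $t_I$ to get derivations, and of integrating derivations back to maps, comes
from~\cite[Sections 4 and 9]{BK2}. For $g\in\G$ put
$g_n=\mu_n^*g(\mu_n^*)^{-1}$. Passing from $g$ to $g_n$ replaces each $t_I$ in
$\log g$ by $n^{|I|}t_I$, so it is an automorphism of $\G$. Moreover,
\begin{equation}\label{scale}
\kappa(\xi)=g\,\kappa(\xi_0)\quad\Longleftrightarrow\quad
\kappa(\xi^{(n)})=g_n\,\kappa(\xi_0).
\end{equation}

\begin{lem}\label{group}
\begin{enumerate}[\rm(a)]
\item If $f\co C\times T\to C$ is a map with $f|_C$ homotopic to the identity,
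then $f^*=g|_{H^*(C)}$ for some $g\in\G$.
\item For each $g\in\G$ there are $n$ and a retraction $f\co C\times T\to C$ with
$f^*=g_n|_{H^*(C)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\M$ be the minimal model of $C$, and let
$\varphi\co\M\to H^*(T)\otimes\M$ model $f$. Its reduction $\psi\co\M\to\M$ modulo
$H^{>0}(T)$ induces the identity on cohomology, so it is an automorphism. Extend
$\varphi\psi^{-1}$ to an $H^*(T)$-linear endomorphism $\Phi$ of the differential
algebra $H^*(T)\otimes\M$. Since $\Phi-1$ raises the degree in $H^*(T)$, the series
$\log\Phi$ is finite, and it is an $H^*(T)$-linear derivation commuting with the
differential. Thus $\log\Phi=\sum_{I\neq\emptyset} t_I\theta_I$, where $\theta_I$
is a derivation of $\M$ of degree $-|I|$ commuting with the differential. Hence
$\Phi$ induces an element of $\G$, which restricts to $f^*$.

(b) By the Campbell--Hausdorff formula and induction on $|I|$, the element $g$ is
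a finite product of elements $\exp(t_I\theta)=1+t_I\theta$ with
$\theta\in\D_{|I|}$. Sullivan identified
$\pi_j(\mathrm{Map}(C,C),\mathrm{id})\otimes\Q$ with the homology, in degree $-j$,
of the complex of derivations of $\M$~\cite[\S11]{Sul}. It follows that for
$\theta\in\D_j$ and every sufficiently divisible integer $m$ there is a map
$h\co C\times S^j\to C$, equal to the identity over the base point, with
\begin{equation}\label{wang}
h^*c=c+m\,\sigma\,\theta(c),
\end{equation}
where $\sigma$ generates $H^j(S^j;\Z)$. Let $q_I\co T\to S^{|I|}$ be a based map
with $q_I^*\sigma=t_I$. The self-map $(c,z)\mapsto(h(c,q_I(z)),z)$ of $C\times T$
induces $1+mt_I\theta$. Choose $n$ so that $m=n^{|I|}$ is allowed for each factor
of $g$, compose the resulting self-maps, and project to $C$.
\end{proof}

\section{The obstructions}\label{sec:obstr}

We first recall why $s$ is defined for every oriented fibration
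$S^{k-1}\to E\to B$. For even $k$ it is the Euler class. If $k=2m+1$, then $H^*(E)$
is a free $H^*(B)$-module on $1$ and a class $a\in H^{2m}(E)$ with fiber integral
$2$. Completing the square shows that exactly one choice of $a$ has
$a^2\in H^*(B)$, and we put $s=a^2$. For the sphere bundle of a vector bundle, $a$
is the Euler class of the vertical tangent bundle, so $s=p_m$.

The classifying space $BSG(k)$ of such fibrations is simply-connected, and it is
rationally $K(\Q,k)$ for even $k$ and $K(\Q,2k-2)$ for odd $k$. Therefore
$H^*(BSG(k))=\Q[s]$, and~\ref{torsion} applies to $BSG(k)$.

The following fact is known. Belegradek, Kwasik and Schultz~\cite{BKS} used it
to compare different souls in one manifold.

\begin{lem}\label{end}
Suppose a manifold $N$ is the total space of two oriented rank $k$ bundles $\eta$,
$\eta'$ over closed manifolds. Then the pullbacks of $S(\eta)$ and $S(\eta')$ to
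$N$ are fiber homotopy equivalent. In particular, $s(\eta)=\pm s(\eta')$ in
$H^*(N)$.
\end{lem}
\begin{proof}
Choose $U_1\supset U_1'\supset U_2\supset U_2'$, where the $U_l$ are complements of
disk bundles of $\eta$, and the $U_l'$ are complements of disk bundles of $\eta'$.
The inclusions $U_2\to U_1$ and $U_2'\to U_1'$ are homotopy equivalences, and hence
so is $U_2\to U_1'$. The two pullbacks are obtained by turning $U_2\to N$ and
$U_1'\to N$ into fibrations, so they are fiber homotopy equivalent.
\end{proof}

\begin{proof}[Proof of~\ref{split}, {\rm(i)}$\Rightarrow${\rm(ii)}]
By~\eqref{scale} we may replace $\xi$ by $\xi^{(n)}$, and so assume that
$N=E(\xi)$ is a product $M\times T'$ of a simply-connected manifold and a torus.
The class $P(\xi)=p(TN)$ is pulled back from $M$.

The same is true of $s(\xi)$. Indeed, $N\times T'$ is the total space of
$\xi\times T'$, so by~\ref{end} its self-diffeomorphism
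$(m,z,z')\mapsto(m,zz',z')$ takes $s(\xi)\times1$ to $\pm s(\xi)\times1$. Restrict
this identity to $\{z=1\}\cong M\times T'$. One side becomes $s(\xi)$, and the other
becomes a class pulled back from $M$.

Let $\phi\co C\times T\to M$ be the zero section followed by the projection. By
Whitehead's theorem $\phi|_C$ is a homotopy equivalence. Composing $\phi$ with its
homotopy inverse we get $f\co C\times T\to C$ with $f|_C\simeq\mathrm{id}$ such
that both components of $\kappa(\xi)$ lie in the image of $f^*$. Restriction to
$C$ shows that $\kappa(\xi)=f^*\kappa(\xi_0)$. Now apply~\ref{group}(a).
\end{proof}

\section{Splitting off the torus}\label{sec:split}

We use the following consequence of Wall's $\pi$--$\pi$
theorem~\cite[Theorem 3.3 and Chapter 10]{Wall}. Let $X$ be a compact manifold of
dimension at least six with connected boundary, such that
$\pi_1(\partial X)\to\pi_1(X)$ is an isomorphism. Then a simple homotopy
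equivalence of manifold pairs $(X',\partial X')\to(X,\partial X)$ with trivial
normal invariant in $[X,G/O]$ is homotopic to a diffeomorphism. For an earlier
application to disk bundles in nonnegative curvature see~\cite{BKS}. All
fundamental groups below are free abelian, so their Whitehead groups vanish.

\begin{proof}[End of the proof of~\ref{split}]
Clearly (iii) implies (i). Assume (ii). If $C$ is a point, then $\G$ is trivial,
so $e(\xi)=0$, $p(\xi)=1$, and some $\xi^{(n)}$ is trivial by~\ref{torsion}. So let
$\dim(C)\ge2$. Put $W=D(\xi_0)$. Then $\dim(W\times T)\ge6$, and both $W$ and
$\partial W$ are simply-connected since $k\ge3$. We pass to a finite cover three
times.

First, by~\ref{group}(b) and~\eqref{scale}, we may assume that there is a retraction
$f\co C\times T\to C$ with $\kappa(\xi)=f^*\kappa(\xi_0)$. This persists if $\xi$ and
$f$ are replaced by $\xi^{(n)}$ and $f\mu_n$. The self-map
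$(c,z)\mapsto(f(c,z),z)$ of $C\times T$ is a homotopy equivalence.

Second, let $\alpha\co C\times T\to BSG(k)$ classify $S(\xi)$. The maps $\alpha$ and
$\alpha|_C\circ f$ agree on $C$, and they agree on rational cohomology because
$s(\xi)=f^*s(\xi_0)$. By~\ref{torsion} we may assume that they are homotopic rel
$C$. This gives a fiber homotopy equivalence from $S(\xi)$ to the $f$-pullback of
$S(\xi_0)$ which is the identity over $C$. Coning it off fiberwise we get a
homotopy equivalence of pairs
\[
F\co(D(\xi),S(\xi))\to(W\times T,\partial W\times T)
\]
that commutes with the projections to $T$ and is the identity over $1\in T$. After
a homotopy, $F$ is the identity over a small disk about $1$, with respect to a
trivialization of $D(\xi)\to T$ there.

Third, let $\nu\co C\times T\simeq W\times T\to G/O$ be the normal invariant of
$F$. Since $F$ is a diffeomorphism over that disk, we may take $\nu$ to be constant
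on $C$. The composition of $\nu$ with $G/O\to BSO$ classifies the difference
between $T(W\times T)$ and the pullback of $TD(\xi)$ by a homotopy inverse of $F$.
This difference has trivial rational Pontrjagin classes, because
\[
F^*p(T(W\times T))=f^*P(\xi_0)=P(\xi)=p(TD(\xi)).
\]
The space $G/O$ is simply-connected and $G/O\to BSO$ is a rational equivalence.
So~\ref{torsion} applies to $\nu$ and the constant map, and some $\nu\mu_n$ is
nullhomotopic. This map is the normal invariant of the lift
$D(\xi^{(n)})\to W\times T$ of $F$. Hence the lift is homotopic to a
diffeomorphism.
\end{proof}

The geometric input for~\ref{main} and~\ref{ricci} is the splitting theorem
of~\cite[2.1, 2.2]{BK1} and~\cite{Wil}. It says that a manifold with $\sec\ge0$ has a
finite cover diffeomorphic to the product of a torus and a simply-connected
manifold $M$ with $\sec\ge0$. The same holds, with $\Ric(M)\ge0$, for a manifold with
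$\Ric\ge0$, a weak soul, and free abelian fundamental group.

\begin{proof}[Proof of~\ref{main}]
If $\xi$ is unobstructed, then $E(\xi)$ is finitely covered by $E(\xi_0)\times T$,
and sufficiency follows.

Conversely, let a finite cover of $E(\xi)$ have $\sec\ge0$. A further cover is
diffeomorphic to $M\times T$ with $M$ as above, so $\xi$ is unobstructed.
By~\ref{split}(iii), passing to a common cover gives
$E(\xi_0)\times T\cong M\times T$. It remains to show that $E(\xi_0)$ has a metric
with $\sec\ge0$. If $\dim(C)+k\le5$, then $C$ is a point or $S^2$, and $\xi_0$ is a
homogeneous bundle, so this is clear.

Let $\dim(C)+k\ge6$. The soul of $M$ is homotopy equivalent to $C$, so it has
codimension $k$. Let $W'$ be its normal disk bundle and $W=D(\xi_0)$. These
manifolds and their boundaries are simply-connected. Inside $M\times T$, place
$W\times T$ in the interior of a large copy of $W'\times T$. The inclusion is a
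homotopy equivalence. As $k\ge3$, the region between the two boundaries has the
same fundamental group as they do, so by excision and duality it is an
$h$-cobordism. Thus $W\times T\cong W'\times T$.

Write $T=T_1\times S^1$. After composing with an automorphism of $T$, the
diffeomorphism lifts to $W\times T_1\times\R\cong W'\times T_1\times\R$. The region
between a slice $W\times T_1$ and a distant slice $W'\times T_1$ is an $h$-cobordism
of manifolds with boundary. Since $\dim(\partial W)\ge5$, the $s$-cobordism theorem
applies first on the boundary and then in the interior. Hence
$W\times T_1\cong W'\times T_1$. By induction $W\cong W'$, and so $E(\xi_0)\cong M$.
\end{proof}

\begin{proof}[Proof of~\ref{ricci}]
Necessity follows from the splitting theorem and~\ref{split}. For sufficiency it is
enough to give $E(\xi_0)$ a metric with $\Ric\ge0$ for which the zero section is a
weak soul. We use the construction of Nash~\cite{Nash}.

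Give $\R^k$ the metric $\varepsilon^2(dr^2+\rho(r)^2ds^2_{k-1})$, where $\rho$ is
concave, equals $\sin r$ near $0$, and is a positive constant for large $r$. Together
with a metric connection on $\xi_0$ and a metric with $\Ric>0$ on $C$, this makes
$E(\xi_0)\to C$ a Riemannian submersion with totally geodesic fibers. The zero
section is horizontal, so it is a weak soul. On horizontal vectors, the O'Neill
tensor and its divergence take values in the action fields of $SO(k)$, which are
tangent to the spheres $\{r=\mathrm{const}\}$ and have length $O(\varepsilon)$. Let
$X$ be horizontal and $U$ vertical, and let $U'$ be the component of $U$ tangent to
these spheres. Since $k\ge3$, the formulas in~\cite[9.36]{Bes} give
\[
\Ric(X+U,X+U)\ge(c-O(\varepsilon^2))|X|^2-O(\varepsilon)|X||U'|
+c\,\varepsilon^{-2}|U'|^2
\]
for some $c>0$. This is nonnegative for small $\varepsilon$.
\end{proof}

\begin{rmk}\label{covers}
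Finite covers are needed in~\ref{main}. Let $\xi$ be the pullback of the nontrivial
rank three bundle over $S^5$ by a degree one map $T^5\to S^5$. Then $\xi^{(2)}$ is
trivial. The bundle $\xi$ is not, because the top cell of $T^5$ splits off after one
suspension. If $E(\xi)$ had $\sec\ge0$, the soul would be a flat torus with flat normal
bundle~\cite{OW}. By~\ref{end} this normal bundle has $w_1=w_2=0$, so its holonomy
lifts to a circle in $SU(2)$, and it is trivial. By~\ref{end} again, $S(\xi)$ is fiber
homotopically trivial, so it has a section on which the class $a$ of
section~\ref{sec:obstr} vanishes. The orthogonal plane bundle then has zero Euler
class, and $\xi$ is trivial, a contradiction.
\end{rmk}

\section{Producing obstructed bundles}\label{sec:bundles}

The algebra $H^*(BSO(k))$ is freely generated by the $p_l$ with $2l<k$, together
with $e$ if $k$ is even. After clearing denominators, the construction
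in~\cite[4.5]{BK1} gives the following.

\begin{lem}\label{exist}
Let $\eta$ be an oriented rank $k$ bundle over $C$, and let $t\in H^j(T)$ with $j>0$.
For each of the above generators $c$ choose $x_c\in H^{|c|-j}(C)$. Then there are an
integer $m>0$ and a bundle $\xi$ with $\xi_0\cong\eta$ and
$c(\xi)=c(\eta)+m\,t\,x_c$ for all $c$.
\end{lem}

\begin{proof}[Proof of~\ref{odd}]
By~\ref{exist} there is a bundle $\xi$ of rank $2i+1$ with $\xi_0$ trivial and
$p_i(\xi)\ne0$. Then $s(\xi_0)=0\ne s(\xi)$, so $\xi$ is obstructed. So are the
bundles $\xi^{(n)}$, and their classes $p_i$ are distinct.
\end{proof}

\begin{proof}[Proof of~\ref{goal}{\rm(a)}]
Let $k$ be $3$ or $4$. If some rank $k$ bundle does not virtually come from $C$, then
$H^4(C\times T,C)\ne0$. As $s$ has degree four,~\ref{exist} gives a bundle with
$s(\xi_0)=0\ne s(\xi)$.

If $\dim(T)\ge4$, argue as in~\cite[5.1]{BK1}. Let $\xi$ be the sum of a trivial
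bundle and the plane bundle with Euler class $t_1t_2+t_3t_4$, and let $l\ge0$ be
maximal with $p_l(TC)\ne0$. In degree $4l+4$ the class $P(\xi_0)$ vanishes, while
$P(\xi)$ equals $p_l(TC)p_1(\xi)\ne0$.
\end{proof}

In view of~\ref{split}, a triple $(C,T,k)$ is {\it splitting rigid} in the sense
of~\cite{BK2} exactly when every unobstructed rank $k$ bundle virtually comes from
$C$. Such triples were characterized in~\cite[Section 9]{BK2} under extra
assumptions, such as $k\ge\dim(C)$. No such assumption is needed in the next result.

\begin{prop}
The triple $(C,T,k)$ fails to be splitting rigid if and only if there are an oriented
rank $k$ bundle $\eta$ over $C$ and $\theta\in\D_j$, $0<j\le\dim(T)$, with the
following property. The components $x_l\in H^{4l-j}(C)$ of
$p(TC)^{-1}\theta P(\eta)$ satisfy $x_l=\theta p_l(\eta)$ for all $l\ge[k/2]$, and the
classes $\theta e(\eta),x_1,x_2,\dots$ are not all zero.
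\end{prop}
\begin{proof}
Given $\eta$ and $\theta$, take $|I|=j$. By~\ref{exist} there is a bundle $\xi$ with
$p(\xi)=p(\eta)+mt_I\sum x_l$ and $e(\xi)=e(\eta)+mt_I\theta e(\eta)$. Here the
condition for $l\ge[k/2]$ takes care of those $p_l$ that are not among the
generators. Then $\kappa(\xi)=(1+mt_I\theta)\kappa(\eta)$, and $\xi$ does not
virtually come from $C$.

Conversely, let $\kappa(\xi)=g\kappa(\eta)$ with $\eta=\xi_0$, where $\xi$ does not
virtually come from $C$. Choose a minimal nonempty $I$ such that $t_I$ occurs in
$e(\xi)$ or $p(\xi)$, and restrict to the corresponding coordinate subtorus. There
$(g-1)\kappa(\eta)$ is a multiple of $t_I$, so it is annihilated by $g-1$. Hence
$\kappa(\xi)-\kappa(\eta)=(\log g)\kappa(\eta)$. If $\theta$ is the coefficient of
$t_I$ in $\log g$, it follows that $\kappa(\xi)=(1+t_I\theta)\kappa(\eta)$. So $x_l$
and $\theta e(\eta)$ are the coefficients of $t_I$ in $p_l(\xi)$ and $e(\xi)$. Finally,
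for $l\ge[k/2]$ the class $p_l$ is $s$, $s^2$ or $0$, which gives
$x_l=\theta p_l(\eta)$.
\end{proof}

\section{Bases with no obstructed bundles}\label{sec:exc}

In this section $k\ge5$, $\dim(T)\le3$, and $i=[k/2]-1$. Thus $k$ is $2i+2$ or $2i+3$,
and $k<6i$. We shall choose $C$ so that no rank $k$ bundle can cancel $p_i(TC)$, and
so that the remainder can be moved by $\G$ in every direction that is needed.

Let $\beta$ be the real bundle underlying a half-spin bundle over
$S^{4i}=Spin(4i+1)/Spin(4i)$. The half-spin bundle gives a generator of
$\widetilde K(S^{4i})$, so $p_i(\beta)[S^{4i}]=\lambda$, where $\lambda=\pm2(2i-1)!$.
Let $y_1,y_2,y_3$ be the standard generators of the cohomology of $(S^{4i})^3$.

\begin{lem}\label{nocancel}
No bundle $\eta$ of rank $<6i$ over $(S^{4i})^3$ has
$p_i(\eta)=-\lambda(y_1+y_2+y_3)$.
\end{lem}
\begin{proof}
Choose a prime $q$ with $2i<q<4i$. It does not divide $\lambda$. Stably,
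$\eta\otimes\mathbb C$ is a sum of bundles pulled back from the spheres $S^{4i}$,
$S^{8i}$, $S^{12i}$ that are smash products of the factors. By Bott's theorem the top
Chern class of a bundle over $S^{2n}$ is divisible by $(n-1)!$, so only the three
spheres $S^{4i}$ contribute modulo $q$. If $p_i(\eta)$ is as stated, then
$c(\eta\otimes\mathbb C)\equiv\prod(1\pm\lambda y_l)$ modulo $q$. Hence
$c_{6i}(\eta\otimes\mathbb C)\ne0$, and the rank is at least $6i$.
\end{proof}

\begin{lem}\label{recipe}
Suppose we are given a map $(S^{4i})^3\to C$, classes $y_1,y_2,y_3\in H^{4i}(C)$ that
pull back to the standard generators, and a nonzero class $x\in H^{4i-j}(C)$ with
$0<j\le\dim(T)$. Assume that
\begin{enumerate}[\rm(1)]
\item $p(TC)=\prod(1+\lambda y_l)$, and $xy_l=0$ for all $l$;
\item for each $l$ some $\theta_l\in\D_j$ takes $y_l$ to $x$, and annihilates $x$ and the
other two classes $y_{l'}$;
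\item for every rank $k$ bundle $\xi$, the class $p(\xi_0)$ is a polynomial in the $y_l$,
$p(\xi)=p(\xi_0)+tx$ for some $t\in H^j(T)$, and $e(\xi)\in\Q x$.
\end{enumerate}
Then $(C,T,k)$ is exceptional.
\end{lem}
\begin{proof}
Since $2i<k$, by~\ref{exist} there are bundles with $t\ne0$, and they do not virtually
come from $C$.

Now let $\xi$ be any rank $k$ bundle. By (1) and (3), $P(\xi)=P(\xi_0)+tx$, and
$P(\xi_0)$ is the sum of $1+\sum b_ly_l$ and monomials of length at least two in the
$y_l$. Each $\theta_l$ annihilates these monomials, because $xy_{l'}=0$.
By~\ref{nocancel} some $b_l$ is nonzero. As $\dim(T)\le3$ we have $t^2=0$, so
$g=1+b_l^{-1}t\theta_l$ lies in $\G$, and $gP(\xi_0)=P(\xi)$. Finally, $s(\xi)$ is
$e(\xi)$ or $p_{i+1}(\xi)$. By (3) it equals $s(\xi_0)$ and is annihilated by
$\theta_l$. Thus $\kappa(\xi)=g\kappa(\xi_0)$.
\end{proof}

Let $Z$ be the product of three copies of $S(\beta\oplus\R^{2k})$. It fibers over
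$(S^{4i})^3$ with a section, and rationally it is the product of $(S^{4i})^3$ and three
spheres of odd dimension greater than $2k$. Also $p(TZ)=\prod(1+\lambda y_l)$.

\begin{proof}[Proof of~\ref{goal}{\rm(b)}]
Let $n=\dim(Z)$ and $C=Z\#(S^{4i-1}\times S^{n-4i+1})$. We use the following results of
Burdick and Reiser on core metrics~\cite{Bur1,Bur2,Rei}. Spheres have core metrics. A
linear sphere bundle with fiber and base of dimension at least three has a core metric
if its base does. A connected sum of manifolds of dimension at least four with core
metrics admits $\Ric>0$. Both summands of $C$ are iterated linear sphere bundles of this
kind, so $C$ admits $\Ric>0$.

Take $j=1$, and let $x$, $x'$ be the generators of the cohomology of the second summand,
with $|x|=4i-1$ and $xx'[C]=1$. The section of $Z$ misses a disk, so it gives a map
$(S^{4i})^3\to C$. Condition (1) of~\ref{recipe} is clear.

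Let $y_l'\in H^{n-4i}(Z)$ be the basis dual to the $y_l$. Set $\theta_ly_l=x$ and
$\theta_lx'=-y_l'$. Let $\theta_l$ vanish on $x$, on the other $y_{l'}$, and on $H^r(Z)$
for $r\ne4i$. Then $\theta_l$ vanishes on all products of classes of positive degree. For
such a product of two basis elements, the terms of the Leibniz rule are zero, except in
$(\theta_ly_l)x'+y_l(\theta_lx')=xx'-y_ly_l'$, where they cancel. So $\theta_l$ is a
derivation. The manifold $C$ is formal, being a connected sum of formal
manifolds~\cite[Chapter 3]{FOT}. Its minimal model is therefore the bigraded model, which
is a free resolution of $H^*(C)$. Every derivation of $H^*(C)$ lifts to this resolution
by induction on the resolution degree. Thus $\theta_l\in\D_1$, which is (2).

In degrees $\le2k$ the cohomology of $C$ is spanned by $x$ and the monomials in the $y_l$.
As $\dim(T)\le3$, the only classes in $H^*(C\times T,C)$ whose degree is at most $2k$ and
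divisible by four are the $tx$ with $t\in H^1(T)$. If $k$ is even, then $3<k<4i-1$, so
$H^k(C\times T)=0$. This proves (3).
\end{proof}

The remaining examples all use one derivation. Suppose that among the generators of a
minimal model there are $u,y$ of even degrees $|u|<|y|$, and $v,w,v'$, with
\begin{equation}\label{model}
du=dy=0,\qquad dv=u^2,\qquad dw=uy,\qquad dv'=y^2.
\end{equation}
Suppose also that $y,w,v'$ occur in the differential of no other generator. Then
\begin{equation}\label{theta}
\theta y=u,\qquad\theta w=v,\qquad\theta v'=2w,
\end{equation}
with $\theta=0$ on the other generators, defines a derivation of degree $|u|-|y|$ that
commutes with $d$.

\begin{proof}[Proof of~\ref{goal}{\rm(c)}]
Now $i\ge2$. For even $r$ with $0<r<4i$, consider over $S^r\times Z$ the three bundles
$TS^r\oplus TS^{4i}$, one for each projection $Z\to S^{4i}$. Let $C_r$ be the fiber
product of their sphere bundles. It is simply-connected. It is the quotient of the product
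of $Spin(r+1)\times Spin(4i+1)^3$ and six round spheres by a free isometric action of
$Spin(r)\times Spin(4i)^3$, so it has $\sec\ge0$. The three sphere bundles have sections
over $\mathrm{pt}\times Z$, which gives a map $(S^{4i})^3\to C_r$. Since spheres are
stably parallelizable, $p(TC_r)=\prod(1+\lambda y_l)$.

Let $u$ generate $H^r(S^r)$. The three Euler classes are nonzero multiples of the $uy_l$.
So for each $l$ the minimal model of $C_r$ has the form~\eqref{model} with $y=y_l$,
and~\eqref{theta} gives $\theta_l\in\D_{4i-r}$. The cohomology of $C_r$ is that of
$H^*(S^r\times Z)\otimes\Lambda(w_1,w_2,w_3)$ with $dw_l=uy_l$. In degrees that are at most
$2k$ and less than $\min(8i,4i+2r-1)$, this complex is spanned by $1,u,y_l,uy_l,w_l$, so
its cohomology is spanned by $1,u,y_l$.

If $\dim(T)\ge2$, take $C=C_{4i-2}$, $j=2$ and $x=u$. Then (1) and (2) of~\ref{recipe}
hold. The above range includes all degrees $\le4i+4$, and $3<k\le4i-2$ if $k$ is even. The
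K\"unneth formula now gives (3).

If $T=S^1$ and $k\ge8$, then $i\ge3$. Take $r=2$ for even $k$ and $r=6$ for odd $k$. Let
$C=C_r\times S^{4i-1-r}$, and let $z$ be the class of the new factor. With $j=1$, $x=zu$
and the derivations $z\theta_l$, conditions (1) and (2) hold. The generators of
$H^*(BSO(k))$ have degrees in the above range, where $H^*(C)$ is spanned by
$1,u,y_l,z,zu,zy_l$. Modulo four, these have degrees $0,2,0,1,3,1$. For even $k$ we also
have $3<k<|z|$, so $e(\xi)=0$. This gives (3).
\end{proof}

\begin{rmk}\label{new}
The class $s$ cannot be omitted in odd rank. Let $C$ be the nonnegatively curved manifold
just built for $k=6$ and $T=T^2$. Let $\xi$ be a rank five bundle with $\xi_0$ trivial and
$p_2(\xi)\ne0$. It is obstructed, so no finite cover of $E(\xi)$ has $\sec\ge0$. However
$\xi\oplus\R$ is unobstructed, so $E(\xi)\times\R$ is finitely covered by
$C\times T\times\R^6$. In particular, $e(\xi)=0$ and $P(\xi)\in\G P(\xi_0)$.
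\end{rmk}

\section{Nonnegatively curved bundles of small rank}\label{sec:small}

The next lemma is the method by which the rank six example of~\cite{BK2} was found; its
surgery step is credited there to Hambleton. What is new in~\ref{small}(a),(b) is the
choice of the manifolds.

\begin{lem}\label{twist}
Let $\dim(C)\ge5$ and $p(TC)=1$. Let $\eta$ be a bundle over $C$ whose total space has
$\sec\ge0$ with the zero section as a soul. Suppose that $\theta p(\eta)\ne0$ for some
$\theta\in\D_j$ with $0<j\le\dim(T)$. Then the conclusion of~\ref{small} holds for every
$k\ge\mathrm{rank}(\eta)$.
\end{lem}
\begin{proof}
A map $h$ as in~\eqref{wang} defines an element of the group of homotopy smoothings of
$C\times D^j$ rel boundary. Its normal invariant has finite order because $p(TC)=1$. The
simply-connected surgery obstruction group acts through a finite group of homotopy spheres.
So the element has finite order, and a multiple of $h$ is represented by a diffeomorphism of
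$C\times D^j$ that is the identity near the boundary. Extend it by the identity to
$C\times T^j$, and multiply by the remaining circles. Pulling back $\eta\times T$, with its
product metric, we get a bundle whose zero section is a soul and whose Pontrjagin class is
$p(\eta)+t\,\theta p(\eta)$ with $t\neq0$. Now add trivial bundles.
\end{proof}

\begin{proof}[Proof of~\ref{small}]
(a) Embed $S^1$ diagonally in $S^3\times SO(2)$, and $SO(2)\times SO(4)$ in $SO(6)$ in the
standard way. The quotient $C$ is a bundle over $S^2$ with fiber $SO(6)/SO(4)$, so it is
simply-connected of dimension $11$. Write $H^*(B(S^1\times SO(4)))=\Q[u,q,y]$, where $q$ and
$y$ are the Pontrjagin and Euler classes of $SO(4)$. Up to sign, the differentials of the
odd generators of the Cartan model are
\[
u^2,\qquad q+u^2,\qquad uy,\qquad y^2+u^2q .
\]
Hence the minimal model is~\eqref{model}, the class $q$ vanishes in $H^*(C)$, and $H^*(C)$
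lives in degrees $0,2,4,7,9,11$. The sum of $TC$ and the bundle associated with the adjoint
representation $\R\oplus\Lambda^2\R^4$ is trivial. So $p_1(TC)=-2q=0$ and $p(TC)=1$. The
homogeneous rank three bundle $\eta$ associated with $\Lambda^2_+\R^4$ has
$p_1(\eta)=q+2y=2y$. Apply~\ref{twist} to the derivation~\eqref{theta}.

(b) Embed $Sp(2)=Spin(5)$ in $SU(21)$ by the representation
$\rho=\mathbb C^5\oplus4\,\mathbb C^4$, and let $Y=SU(21)/Sp(2)$. We have
$H^*(BSp(2))=\Q[q,y]$, where $c(\mathbb C^4)=1+q+y$. Let $\pm x_1,\pm x_2$ be the weights of
$\mathbb C^4$. The nonzero weights of $\mathbb C^5$ are $\pm x_1\pm x_2$, and the adjoint
representation has in addition $\pm2x_1,\pm2x_2$. So $c_2(\rho)=6q$, and modulo $q$,
\begin{gather*}
c(\mathbb C^5)=1-4y,\qquad c(\mathrm{ad}\otimes\mathbb C)=(1-4y)(1+16y),\\
c(\rho)=(1-4y)(1+y)^4=1-10y^2-\cdots .
\end{gather*}
The Cartan model shows that $Y$ is rationally the product of $S^8$, with generator $y$, and
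odd-dimensional spheres. Also $p(TY)=1-12y$. The real rank eight bundle $V$ over $Y$
associated with $\mathbb C^4$ has $e(V)=y$ and $p(V)=1+2y$.

Let $C'$ be the fiber product over $S^4\times Y$ of $S(TS^4\oplus V)$ and $S(5V)$, and let
$C=C'\times S^3$. This is a simply-connected biquotient of
\[
Spin(5)\times SU(21)\times SO(12)\times SO(40)\times S^3
\]
by the semisimple group $Spin(4)\times Sp(2)\times SO(11)\times SO(39)$, and
$p(TC)=(1-12y)(1+2y)^6=1$. Since $e(5V)=0$, the minimal model of $C$ is~\eqref{model}, with
$|u|=4$ and $|y|=8$, tensored with an exterior algebra on closed generators. One of these is
the class $z$ of $S^3$. With $\theta$ as in~\eqref{theta}, we get $z\theta\in\D_1$. The bundle
$\eta$ associated with the representation $\R^5$ of $Sp(2)$ has $\sec\ge0$ by O'Neill's
formula, with the zero section as a soul, and $z\theta\,p_2(\eta)=-4zu\ne0$.
Apply~\ref{twist}.

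Finally, let $C$ be any simply-connected biquotient. Its minimal model is pure~\cite{Kap}:
the even generators are closed, and all differentials are polynomials in them. We claim that
$\D_1$ annihilates $H^4(C)$. Otherwise $\theta y=x\neq0$ for some $\theta\in\D_1$ and
$y\in H^4(C)$. For degree reasons $x$ is represented by a closed generator, and by purity
$\partial/\partial x$ commutes with the differential. Since $H^1(C)=0$, the commutator
$\theta'=[\partial/\partial x,\theta]$ is a derivation of $H^*(C)$ with $\theta'y=1$. If $m$
is minimal with $y^m=0$, then $0=\theta'(y^m)=my^{m-1}$, which is absurd.

Thus, for $T=S^1$, the group $\G$ fixes $H^4(C)$. If $k\le4$ and $E(\xi)$ has $\sec\ge0$, then
by~\ref{main} both $e(\xi)$ and $p_1(\xi)$ lie in $H^*(C)$, so $\xi$ virtually comes from $C$.
\end{proof}

\end{document}
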